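\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[title]{appendix}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\bbR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cX{\mathcal{X}}
\def\dto{\overset{d}{\to}}
\def\gage{\hat\theta_{\rm AGE}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of Asymptotic Normality for $f$-divergence GAN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Shen, Chen and Zhang stated a central limit theorem for the generator learned by Adversarial Gradient Estimation (AGE), a gradient method for $f$-divergence GANs. We give a short proof. Up to an error that is negligible on the whole parameter space, the estimated gradient equals the true gradient at a translated argument, and the translation is a sample average. A single contraction inequality then gives consistency, the $\sqrt n$-rate and the limit law together. We add one local domination condition to the original hypotheses, and show by an example that the theorem is false without an addition. The estimator, the range of divergences and the limiting variance are unchanged, and the generative model may be misspecified.
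\end{abstract}

\section{Introduction}\label{sec:intro}

A generative adversarial network (GAN) \cite{gan} learns to sample from an unknown density $p_*$ on $\cX\subseteq\bbR^d$. It passes a known random variable $Z$ through a generator $G_\theta$, and it tunes $\theta\in\Theta$ with the help of a discriminator that separates real from generated data. Let $p_\theta$ be the density of $G_\theta(Z)$. In the $f$-divergence formulation \cite{fgan}, the target is the minimizer $\theta^*$ of
\[
L(\theta)=\int p_*(x)\,f\big(p_\theta(x)/p_*(x)\big)\,dx ,
\]
where $f\in C^2(0,\infty)$, $f''>0$ and $f(1)=0$.

The limit distribution of the exact solution of the original GAN minimax problem was found by Biau et al.\ \cite{biau}. Kaji et al.\ \cite{kaji} studied the efficiency of adversarial estimators, and Meitz \cite{meitz} treated non-unique solutions. These results concern solutions of an optimization problem. Limit theorems for the output of an iterative procedure appear in \cite{ppr,ds}, and for empirical gradient flows in \cite{lg}. Sample iterations are compared with a contracting population iteration in \cite{bwy}.

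The present note concerns the main theorem of Shen, Chen and Zhang \cite[Theorem~9]{scz}, from which their comparisons between generator estimators are derived. It says that the output of the AGE algorithm is asymptotically normal. The only proof we know is the original one, which draws on five earlier theorems and nine lemmas. It passes through Hellinger consistency of the discriminator, integration by parts, two auxiliary estimators, and three rounds of analysis of gradient descent.

Our contribution has three parts. First, we replace that chain by one expansion,
\[
\text{estimated gradient at }\theta\;\approx\;\nabla L(\theta+v_n),
\]
where $v_n$ is an explicit sample average. The translated iterates $\theta_t+v_n$ thus perform gradient descent on $L$ itself, and the algorithm ends near $\theta^*-v_n$. The only probabilistic tools are laws of large numbers and the ordinary central limit theorem. Second, the same argument allows larger step sizes and far fewer iterations. Third, we correct the hypotheses. We do \emph{not} prove the theorem under the printed conditions alone, because under those conditions it is false (Proposition~\ref{prop:counter}). The original argument infers a rate that is uniform in $\theta$ from a pointwise central limit theorem \cite[Lemma~21]{scz}, and this inference is not valid. We add one local domination condition, called~E below.

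The ingredients are classical. Eliminating a nuisance parameter from stacked estimating equations is standard \cite[Section~6]{nm}, and remainders of order $o(\|\theta-\theta^*\|+n^{-1/2})$ go back to Huber \cite{huber}. The contraction is Polyak's argument \cite{polyak,kns}, in its known form for inexact gradients \cite[Section~5.1]{dan}. The gradient formula is from \cite{scz}; we reprove it from the convexity inequality behind the variational representation of $f$-divergences \cite{nwj}. What we add is the translation, which merges the global and local analyses, and the counterexample.

Section~\ref{sec:method} recalls the algorithm, Section~\ref{sec:theory} states the conditions and results, and Section~\ref{sec:conclu} concludes. The complete proof of the theorem is in Appendices~\ref{app:prelim} and~\ref{app:proofs}. Appendix~\ref{app:counter} contains the counterexample and is not needed for that proof.

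\medskip\noindent
\textbf{Notation}\ \ We write $\|\cdot\|$ for the Euclidean norm and $\nabla$ for a gradient or Jacobian. As in \cite[Definition~1]{scz}, a function is $\ell$-smooth if its gradient is $\ell$-Lipschitz on the whole Euclidean space. The variables $X\sim p_*$ and $Z$ are independent.

\section{$f$-divergence GAN}\label{sec:method}

We observe independent copies $x_1,\dots,x_n$ of $X$ and $z_1,\dots,z_m$ of $Z$, where $m=\lambda n$ and $\lambda\ge1$ is fixed. We regard them as initial segments of two infinite sequences. The discriminators form a class $\cD=\{D_\psi:\psi\in\Psi\}$, used to estimate $D^*_\theta=\ln(p_*/p_\theta)$ by logistic regression. The losses are
\[
l_1(x;\psi)=\ln\big(1+\lambda e^{-D_\psi(x)}\big),\qquad
l_2(x;\psi)=\lambda\ln\big(1+e^{D_\psi(x)}/\lambda\big),
\]
\[
\hat L_d(\psi,\theta)=\frac1n\sum_{i=1}^n l_1(x_i;\psi)+\frac1m\sum_{j=1}^m l_2(G_\theta(z_j);\psi),\qquad L_d=\bbE\hat L_d .
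\]
Write $w=(\theta,\psi)$ and $s(u)=e^{-u}f''(e^{-u})$, and define
\[
h'(z;w)=-s\big(D_\psi(G_\theta(z))\big)\,\nabla_\theta G_\theta(z)^\top\nabla_xD_\psi(G_\theta(z)),
\]
\[
g_n(w)=\frac1m\sum_{j=1}^m h'(z_j;w),\qquad q_n(w)=\nabla_\psi\hat L_d(\psi,\theta).
\]
Let $g=\bbE g_n$, $q=\bbE q_n$, $F_n=(g_n,q_n)$ and $F=(g,q)$.

Let $\hat\psi(\theta)$ be any minimizer of $\hat L_d(\cdot,\theta)$ over $\Psi$. The estimated gradient is $\hat h(\theta)=g_n(\theta,\hat\psi(\theta))$. Starting from $\theta_0\in\Theta$, AGE iterates
\[
\theta_{t+1}=\theta_t-\eta\,\hat h(\theta_t).
\]
Its output $\gage$ is an iterate among $\theta_1,\dots,\theta_T$ at which $\|\hat h\|$ is smallest.

\section{General asymptotic analysis}\label{sec:theory}

\subsection{Regularity conditions}

We list the conditions of \cite{scz} with their original labels.
\begin{enumerate}[label=\textit{A\arabic*},itemsep=0pt]
\item For each $x$, the maps $\theta\mapsto D^*_\theta(x)$ and $\theta\mapsto\nabla_xD^*_\theta(x)$ are Lipschitz.
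\item $\Theta$ is compact, with $\theta^*$ in its interior.
\item $\cD$ is compact, and $D^*_\theta\in\cD$ for every $\theta\in\Theta$.
\item On each compact subset of $\cX$, $D$, $\nabla D$ and $\operatorname{tr}\nabla^2D$ are bounded uniformly over $\cD$.
\item On each compact subset of $\cX$, $D$ and $\nabla D$ are Lipschitz uniformly over $\cD$.
\item $\sup_\psi|D_\psi|^2$ and $\sup_\psi\|\nabla_xD_\psi\|^2$ are integrable under $p_*$ and under each $p_\theta$.
\item $\sup_w\|h'(Z;w)\|$ and $\sup_w|D_\psi(G_\theta(Z))|$ are integrable.
\item $\sup_\theta\bbE\|\nabla_\theta G_\theta(Z)\|^2<\infty$.
\item $L$ is $\ell$-smooth, and $L(\theta)-L(\theta^*)\le c\|\nabla L(\theta)\|^2$ on $\Theta$ for some $c>0$.
\item $L(\theta)\to L(\theta^*)$ forces $\theta\to\theta^*$.
\end{enumerate}
The next group is imposed for $\theta$ near $\theta^*$. In \cite{scz} it is also imposed on the $f$-GAN losses $l_1^f,l_2^f$.
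\begin{enumerate}[label=\textit{B\arabic*},itemsep=0pt]
\item $\Psi$ is compact, and $L_d(\cdot,\theta)$ has a unique minimizer $\psi^*(\theta)$. It is interior, and $D_{\psi^*(\theta)}=D^*_\theta$.
\item $l_1(x;\cdot)$ and $l_2(x;\cdot)$ are $C^3$ for each $x$.
\item $\nabla^2_\psi L_d(\psi^*(\theta),\theta)\succ0$.
\item $\sup_\psi(|l_i|+\|\nabla_\psi^2l_i\|)$ is integrable, under $p_*$ for $i=1$ and under $p_\theta$ for $i=2$.
\end{enumerate}
For the last group, let $l_g(z;\theta)=e^uf(e^{-u})$ with $u=D^*_\theta(G_\theta(z))$, so that $L(\theta)=\bbE l_g(Z;\theta)$.
\begin{enumerate}[label=\textit{C\arabic*},itemsep=0pt]
\item $\theta^*$ is the only minimizer of $L$ on $\Theta$.
\item For each $z$, the map $l_g(z;\cdot)$ is $C^3$ and smooth.
\item $H_g=\nabla^2L(\theta^*)$, identified in \cite{scz} with $\bbE\nabla^2_\theta l_g(Z;\theta^*)$, is positive definite.
\item $\sup_\theta|l_g(Z;\theta)|$ is integrable.
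\end{enumerate}

Put $\psi^*=\psi^*(\theta^*)$ and $w^*=(\theta^*,\psi^*)$. Three conventions, tacit in \cite{scz}, give the statement a meaning, and we keep them throughout.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The derivatives make sense: $\cX$ is open, $\Theta$ is the closure of its interior, and $\theta\mapsto G_\theta(z)$ is $C^1$.
\item The algorithm, which has no projection step, stays in $\Theta$ with probability tending to one.
\item The variances are finite: $h'(Z;w^*)$, $\nabla_\psi l_1(X;\psi^*)$ and $\nabla_\psi l_2(G_{\theta^*}(Z);\psi^*)$ are square integrable.
\end{enumerate}
The condition that we add is the following.
\begin{enumerate}
\item[\textit{E}] For almost every $z$, the maps $w\mapsto h'(z;w)$ and $w\mapsto\nabla_\psi l_2(G_\theta(z);\psi)$ are differentiable at $w^*$ and $M(z)$-Lipschitz on a fixed neighborhood of $w^*$, where $\bbE M(Z)<\infty$.
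\end{enumerate}

\begin{remark}
Condition E is the usual hypothesis for differentiating under an expectation. The original arguments already do this with $h'$, in $\psi$ (proof of Lemma~26 there) and in $\theta$ (proof of Corollary~13 there). Only a first moment of $M$ is required. In the Gaussian mean model of \cite[Section~5.2.1]{scz}, for each of the four divergences considered there, E holds with $M(z)=c'e^{c'\|z\|}$ for a constant $c'$. Our proof does not use A4, A8, A10, C2 or C4, and it uses B1--B4 only at $\theta^*$.
\end{remark}

\subsection{Expansion of the estimated gradient}

We first identify the population version of $\hat h$. The proof is in Appendix~\ref{app:grad}.

\begin{lemma}\label{lem:grad}
Assume A--C. If $\theta\in\Theta$ and $\psi$ minimizes $L_d(\cdot,\theta)$, then $g(\theta,\psi)=\nabla L(\theta)$.
\end{lemma}

Let $H_d=\nabla_\psi^2L_d(\psi^*,\theta^*)$ and $C=\nabla_\psi g(w^*)$. Define the translation $v_n$ and the noise level $u_n$ by
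\begin{equation}\label{eq:v}
v_n=H_g^{-1}\big[g_n(w^*)-CH_d^{-1}q_n(w^*)\big],\qquad u_n=\|F_n(w^*)\|+n^{-1/2}.
\end{equation}
The next result is the key step. It is proved in Appendix~\ref{app:shift}.

\begin{proposition}\label{prop:shift}
Assume A--C and E. Almost surely there are numbers $\epsilon_n\to0$ such that, for all $\theta\in\Theta$ and every choice of $\hat\psi(\theta)$,
\begin{equation}\label{eq:shift}
\|\hat h(\theta)-\nabla L(\theta+v_n)\|\le\epsilon_n\big(\|\theta+v_n-\theta^*\|+u_n\big).
\end{equation}
\end{proposition}

\subsection{Asymptotic normality of generator}

The main theorem follows from \eqref{eq:shift} by the short argument in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Assume A--C and E. Fix $0<\eta\le1/\ell$, and let $T/\ln n\to\infty$. Then $\gage-\theta^*=-v_n+o_p(n^{-1/2})$, and
\[
\sqrt n\,(\gage-\theta^*)\dto\cN\big(0,\mathrm{Var}(\zeta+\xi)\big),
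\]
where
\begin{align*}
\zeta&=-H_g^{-1}h'(Z;w^*)/\sqrt\lambda,\\
\xi&=H_g^{-1}CH_d^{-1}\big[\nabla_\psi l_1(X;\psi^*)+\nabla_\psi l_2(G_{\theta^*}(Z);\psi^*)/\sqrt\lambda\big].
\end{align*}
The same conclusions hold for the last iterate $\theta_T$.
\end{theorem}

This is the limit law of \cite[Theorem~9]{scz}, where $\eta<1/(12\ell)$ and $T$ is of order $n$.

\begin{remark}
The logistic loss enters the proof only through B1--B4, E, (iii), the continuity and integrable envelopes used for \eqref{eq:ulln}, and the fact that $D^*_\theta$ is the unique population minimizer. Whenever the $f$-GAN losses have these properties, the same proof gives the $f$-GAN limit law of \cite[Theorem~10]{scz}, with $l_i^f$ in place of $l_i$.
\end{remark}

Finally, E cannot simply be deleted. The example is constructed in Appendix~\ref{app:counter}.

\begin{proposition}\label{prop:counter}
There is a model for the reverse KL divergence that satisfies A--C and (i)--(iii), with $G$ and $D$ infinitely differentiable, in which $\sqrt n(\gage-\theta^*)$ is not tight for any $\eta\in(0,1/6]$ and any choice of $T$.
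\end{proposition}

\begin{remark}
We read C2 as it is written, so its smoothness constant may depend on $z$. The Gaussian mean model of \cite{scz} needs this reading for the KL divergence, and our example uses it too. We do not claim that E is the weakest possible repair.
\end{remark}

\section{Conclusion}\label{sec:conclu}

To first order, AGE is gradient descent on the population divergence, translated by the sample average $v_n$. This gives the limit law of its output without separate proofs of consistency or of a rate, and without a limit theorem for the discriminator. The argument needs one local domination condition beyond the original hypotheses, which by themselves do not imply the result.

\begin{appendices}

\section{Preliminaries}\label{app:prelim}

We record two consequences of the law of large numbers.

\medskip\noindent
\textit{Uniform convergence.}\ \ We use the following result \cite[Theorem~2]{jennrich}. Let $\varphi(y;w)$ be measurable in $y$ and continuous in $w$ on a compact set, with $\bbE\sup_w\|\varphi(Y;w)\|<\infty$. Then its i.i.d.\ averages converge to the continuous function $\bbE\varphi(Y;w)$ uniformly in $w$, almost surely.

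By B2 and A5, $D_\psi(x)$ is jointly continuous in $(\psi,x)$. So is $\nabla_xD_\psi(x)$, because by A5 it is a locally uniform limit of difference quotients. Thus $l_1$, $l_2$ and $h'$ are continuous in $w$. Since $l_1$ and $l_2$ grow at most linearly in $|D_\psi|$, A6 and A7 supply envelopes for all three. Hence, almost surely,
\begin{equation}\label{eq:ulln}
\hat L_d\to L_d\quad\text{and}\quad g_n\to g\qquad\text{uniformly on }\Theta\times\Psi,
\end{equation}
and both limits are continuous.

\medskip\noindent
\textit{Linearization.}\ \ Under E, $F$ has a Jacobian $J$ at $w^*$, and almost surely, for every sequence $w_n\to w^*$,
\begin{equation}\label{eq:lin}
F_n(w_n)=F_n(w^*)+J(w_n-w^*)+o(\|w_n-w^*\|).
\end{equation}
To see this, let $\varphi(y;w)$ be one of the three functions averaged in $F_n$. It is differentiable at $w^*$ and Lipschitz near $w^*$ with an integrable constant $M(y)$. This is E for $h'$ and $\nabla_\psi l_2$, and follows from B2 and B4 for $\nabla_\psi l_1$. Put
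\[
\rho_k(y)=\sup_{0<\|w-w^*\|\le1/k}\frac{\|\varphi(y;w)-\varphi(y;w^*)-\nabla_w\varphi(y;w^*)(w-w^*)\|}{\|w-w^*\|}.
\]
Then $\rho_k\downarrow0$, and $\rho_k\le2M$ for large $k$, so $\bbE\rho_k\to0$. This proves that $\bbE\varphi$ is differentiable at $w^*$. Apply the strong law to $\nabla_w\varphi(\cdot\,;w^*)$ and to each $\rho_k$. The remainder for $\varphi$ in \eqref{eq:lin}, divided by $\|w_n-w^*\|$, then has upper limit at most $\bbE\rho_k$ for every large $k$. This gives \eqref{eq:lin}.

The same domination shows that $q=\nabla_\psi L_d$ near $w^*$. In particular $q(w^*)=0$ by B1, and
\[
J=\begin{pmatrix}J_1&C\\ J_2&H_d\end{pmatrix},\qquad J_1=\nabla_\theta g(w^*),\quad J_2=\nabla_\theta q(w^*).
\]

\section{Proofs in Section~\ref{sec:theory}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:grad}}\label{app:grad}

\begin{proof}
The integrand $p_*\ln(1+\lambda e^{-D})+\lambda p_\theta\ln(1+e^D/\lambda)$ of $L_d$ has its unique minimum at $D=\ln(p_*/p_\theta)$. By A3 and continuity in $x$, we therefore have $D_\psi=D^*_\theta$.

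Suppose that $\theta$ is interior, and put $V=f'(e^{-D_\psi})=f'(p_\theta/p_*)$. Convexity of $f$ gives
\[
p_*f(p_{\theta'}/p_*)-p_*f(p_\theta/p_*)\ge V\cdot(p_{\theta'}-p_\theta).
\]
Also $\nabla_{\theta'}V(G_{\theta'}(z))=h'(z;\theta',\psi)$, which is dominated by A7. Integrating, we get, for $\theta'$ near $\theta$,
\[
L(\theta')-L(\theta)\ge\bbE\big[V(G_{\theta'}(Z))-V(G_\theta(Z))\big].
\]
(If $V$ is not integrable, multiply by $\min(1,k/|V|)$ before integrating. This truncates $V$ at $\pm k$, and dominated convergence applies to both sides as $k\to\infty$.) The two sides are differentiable in $\theta'$ and agree at $\theta'=\theta$. So their gradients agree there, which says $\nabla L(\theta)=g(\theta,\psi)$.

With $D_\psi=D_\theta^*$, both sides of this identity are continuous in $\theta$, by A1, A5, A7 and A9. It therefore extends to the boundary of $\Theta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:shift}}\label{app:shift}

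\begin{proof}
Lemma~\ref{lem:grad} gives $g(w^*)=\nabla L(\theta^*)=0$, so $F(w^*)=0$. Fix an outcome for which \eqref{eq:ulln} and \eqref{eq:lin} hold and $F_n(w^*)\to0$. Then $v_n=O(u_n)$ and $u_n\to0$. It is thus enough to show, for arbitrary $\vartheta_n\in\Theta$ and minimizers $\psi_n=\hat\psi(\vartheta_n)$, that
\begin{equation}\label{eq:goal}
\hat h(\vartheta_n)-\nabla L(\vartheta_n+v_n)=o(\|\vartheta_n-\theta^*\|+u_n).
\end{equation}
By compactness we may pass to a subsequence along which $(\vartheta_n,\psi_n)\to(\bar\theta,\bar\psi)$. By \eqref{eq:ulln}, $\bar\psi$ minimizes $L_d(\cdot,\bar\theta)$.

\medskip\noindent
\textit{Case I: $\bar\theta\ne\theta^*$.}\ \ By \eqref{eq:ulln} and Lemma~\ref{lem:grad}, $\hat h(\vartheta_n)\to g(\bar\theta,\bar\psi)=\nabla L(\bar\theta)$. So the left side of \eqref{eq:goal} tends to zero, while $\|\vartheta_n-\theta^*\|$ stays away from zero.

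\medskip\noindent
\textit{Case II: $\bar\theta=\theta^*$.}\ \ Now $\bar\psi=\psi^*$ by B1. Hence $\psi_n$ is eventually interior, and $q_n(\vartheta_n,\psi_n)=0$. With $a_n=\vartheta_n-\theta^*$ and $b_n=\psi_n-\psi^*$, \eqref{eq:lin} reads
\begin{align*}
\hat h(\vartheta_n)&=g_n(w^*)+J_1a_n+Cb_n+o(\|a_n\|+\|b_n\|),\\
0&=q_n(w^*)+J_2a_n+H_db_n+o(\|a_n\|+\|b_n\|).
\end{align*}
Since $H_d$ is invertible, the second line gives $b_n=O(\|a_n\|+\|F_n(w^*)\|)$. Subtract $CH_d^{-1}$ times the second line from the first. With $K=J_1-CH_d^{-1}J_2$, we obtain
\begin{equation}\label{eq:elim}
\hat h(\vartheta_n)=H_gv_n+Ka_n+o(\|a_n\|+\|F_n(w^*)\|).
\end{equation}

The same reasoning applies with $(L_d,F)$ in place of $(\hat L_d,F_n)$. In that case $\hat h$ becomes $\nabla L$ by Lemma~\ref{lem:grad}, and $F(w^*)=0$. So \eqref{eq:elim} becomes $\nabla L(\vartheta_n)=Ka_n+o(\|a_n\|)$ for every sequence $\vartheta_n\to\theta^*$, which means $K=H_g$. Finally,
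\[
\nabla L(\vartheta_n+v_n)=H_g(a_n+v_n)+o(\|a_n\|+u_n).
\]
Comparing this with \eqref{eq:elim} proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
There are $\mu\in(0,\ell]$ and a compact neighborhood $\Theta^+$ of $\Theta$ on which
\begin{equation}\label{eq:growth}
\|\nabla L(y)\|\ge\mu\|y-\theta^*\|,\qquad
\mu\|y-\theta^*\|^2\le L(y)-L(\theta^*)\le\tfrac\ell2\|y-\theta^*\|^2 .
\end{equation}
Indeed, the upper bound is smoothness, and the lower bounds hold near $\theta^*$ because $H_g\succ0$. On the rest of $\Theta$ we have $L>L(\theta^*)$ by C1, and hence $\nabla L\neq0$ by A9. Continuity and compactness then give \eqref{eq:growth}.

Fix an outcome as in the proof of Proposition~\ref{prop:shift}. Take $n$ so large that $\epsilon_n\le\mu/2$ and $\Theta+v_n\subseteq\Theta^+$, and suppose that the iterates stay in $\Theta$.

\medskip\noindent
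\textit{Step I: The last iterate.}\ \ Put $y_t=\theta_t+v_n$ and $\Delta_t=L(y_t)-L(\theta^*)$. Then $y_{t+1}=y_t-\eta\hat h(\theta_t)$. Using smoothness with $\eta\le1/\ell$, and then \eqref{eq:shift} and \eqref{eq:growth}, we get
\begin{align*}
\Delta_{t+1}&\le\Delta_t-\eta\,\nabla L(y_t)^\top\hat h(\theta_t)+\tfrac\eta2\|\hat h(\theta_t)\|^2\\
&=\Delta_t-\tfrac\eta2\|\nabla L(y_t)\|^2+\tfrac\eta2\|\hat h(\theta_t)-\nabla L(y_t)\|^2\\
&\le\Delta_t-\tfrac{\eta\mu^2}4\|y_t-\theta^*\|^2+\eta\epsilon_n^2u_n^2\\
&\le(1-\kappa)\Delta_t+\eta\epsilon_n^2u_n^2,
\end{align*}
where $\kappa=\eta\mu^2/(2\ell)\in(0,1/2]$. Now $\Delta_0$ is bounded, and $(1-\kappa)^T=o(1/n)=o(u_n^2)$. Therefore
\[
\mu\|y_T-\theta^*\|^2\le\Delta_T\le(1-\kappa)^T\Delta_0+\eta\epsilon_n^2u_n^2/\kappa=o(u_n^2).
\]

\medskip\noindent
\textit{Step II: The selected iterate.}\ \ By Step I, smoothness and \eqref{eq:shift}, $\|\hat h(\gage)\|\le\|\hat h(\theta_T)\|=o(u_n)$. Applying \eqref{eq:shift} and \eqref{eq:growth} at $\gage$ gives
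\[
(\mu-\epsilon_n)\|\gage+v_n-\theta^*\|\le\|\hat h(\gage)\|+\epsilon_nu_n=o(u_n).
\]

\medskip\noindent
\textit{Step III: The limit law.}\ \ The vector $F_n(w^*)$ has mean zero, so $u_n=O_p(n^{-1/2})$ by (iii). In view of (ii), both $\gage$ and $\theta_T$ therefore equal $\theta^*-v_n+o_p(n^{-1/2})$. By \eqref{eq:v}, $-v_n$ is the sum of an average over the $n$ points $x_i$ and an independent average over the $\lambda n$ points $z_j$, and it has mean zero. The central limit theorem gives $-\sqrt n\,v_n\dto\cN(0,\mathrm{Var}(\zeta+\xi))$.
\end{proof}

\section{Discussion on the regularity assumptions}\label{app:counter}

We prove Proposition~\ref{prop:counter}. The idea is to compose the generator with a rotation that preserves the latent law but turns rare latent points very quickly. The densities $p_\theta$ are unaffected, yet a single sample point can stop the descent.

\medskip\noindent
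\textit{Step I: The model.}\ \ Fix $\chi\in C^\infty(\bbR)$ with $1_{[1,2]}\le\chi\le1_{[1/2,3]}$. Let $r_k$ be positive even integers with $r_{k+1}\ge10r_k$, to be chosen in Step III. Put $\beta_k=r_k^{-2}$, $n_k=r_k^6/32$, and
\[
\alpha(\theta,r)=\frac14\sum_{k\ge1}\chi(r/r_k)\int_0^{\theta/\beta_k}\chi(t)\,dt\ \in[0,\pi/4].
\]
The $k$th term of $\dot\alpha=\partial_\theta\alpha$ is supported on $\theta\in[\beta_k/2,3\beta_k]$ and $r\in[r_k/2,3r_k]$. The intervals in each of these two families are disjoint.

Let $Z=(W,R,\Phi)$ have independent entries, where $W$ has the standard normal density $\phi$, $\bbP(R>r)=(1+r^2)^{-3}$ for $r\ge0$, and $\Phi$ is uniform on $[0,2\pi]$. Define
\[
G_\theta(Z)=\big(W+\theta,\ R\cos(\Phi+\alpha(\theta,R))\big),\qquad\Theta=[-1,1].
\]
By rotation invariance, $p_\theta(x)=\phi(x_1-\theta)\nu(x_2)$ with $\nu(x_2)\propto(1+x_2^2)^{-7/2}$. With a normalizing constant $c_0$, take
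\[
p_*(x)=\phi(x_1)\nu(x_2)e^{c_0-x_2^2},\qquad D_\psi(x)=\psi^2/2-\psi x_1+c_0-x_2^2,\qquad\Psi=[-2,2].
\]
Let $f(r)=r\ln r$, $\lambda=1$ and $\theta_0=1/2$. Then $D_\theta^*=D_\theta$, $L(\theta)=\theta^2/2+\text{const}$, $w^*=(0,0)$, and
\[
h'(Z;\theta,\psi)=\psi-R^2\dot\alpha\sin(2\Phi+2\alpha),\qquad
l_g(Z;\theta)=\theta^2/2+\theta W-c_0+R^2\cos^2(\Phi+\alpha).
\]

\medskip\noindent
\textit{Step II: The conditions.}\ \ Conditions A1--A5, A9, A10, B1, B2 and C1 are immediate, and A6 and C4 follow from $\bbE R^4<\infty$. Put $Q=R^2\sup_\theta\dot\alpha(\theta,R)$. Up to constant factors,
\[
\bbE Q\lesssim\sum_kr_k^{-6}r_k^2\beta_k^{-1}=\sum_kr_k^{-2}<\infty,\qquad
\sup_\theta\bbE[R^2\dot\alpha^2]\lesssim\sup_kr_k^{-6}r_k^2\beta_k^{-2}=1 .
\]
These give A7 and A8. The Hessians in B3 are integrals of $(\theta-x_1)^2$ against positive weights. B4 holds because $\partial_\psi D_\psi=\psi-x_1$ and $x_1$ is Gaussian. It also holds for the $f$-GAN losses $l_1^f=e^{-D}$ and $l_2^f=D$, since $p_*$ carries the factor $e^{-x_2^2}$.

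For fixed $z$, the map $\theta\mapsto\alpha$ is $C^\infty$, vanishes near $0$, and has a compactly supported derivative. This gives C2, and C3 with $H_g=\bbE\nabla^2_\theta l_g(Z;0)=1$. It also gives $h'(Z;w^*)=0$ and (iii). Moreover $g(\theta,\psi)=\psi$, so $C=1$ and the asserted limiting variance is well defined.

The derivative of $\nabla_\psi l_2(G_\theta(Z);\psi)$ in $w$ is at most a constant times $(1+W^2)(1+Q)$, so this function satisfies E. The proof of Proposition~\ref{prop:shift} uses only four facts about $h'$: continuity, A7, E, and the identity in Lemma~\ref{lem:grad}. All four hold if $h'$ is replaced by the function $\psi$. With this replacement the proposition gives
\begin{equation}\label{eq:psi}
|\hat\psi(\theta)-\theta|\le o_p(1)|\theta|+O_p(n^{-1/2})\qquad\text{uniformly on }\Theta .
\end{equation}
For the actual algorithm, $\hat h=\hat\psi+e$, where
\[
e(\theta)=-\frac1n\sum_{j=1}^nR_j^2\,\dot\alpha(\theta,R_j)\sin\big(2\Phi_j+2\alpha(\theta,R_j)\big).
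\]
The summands have mean zero and envelope $Q$, so $e\to0$ uniformly. Hence $\sup_\Theta|\hat h(\theta)-\theta|\to0$ in probability. With probability tending to one, the update therefore maps $\Theta$ into itself, which is (ii).

\medskip\noindent
\textit{Step III: A barrier.}\ \ Take $n=n_k$. For $\theta\ge\beta_k$, write $e=e_{<k}+e_k$ according to the terms of $\dot\alpha$; the later terms vanish there. The function $e_{<k}$ vanishes for $\theta<\beta_{k-1}/2$. It is an average of bounded centered terms whose law depends only on $r_1,\dots,r_{k-1}$. By the uniform law of large numbers, we can choose $r_k$ inductively so large that $\sup|e_{<k}|\le\beta_{k-1}/2$ with probability at least $1-1/k$. In that case $e_{<k}=0$ on $[\beta_k,2\beta_k]$, and $e_{<k}(\theta)\le\theta$ on $[\beta_k,1]$.

Let $\Omega_k$ be the event that exactly one $R_j$ lies in $[r_k/2,3r_k]$, and that this index satisfies $R_j\in[r_k,2r_k]$ and $\Phi_j\in[\pi/12,\pi/6]$. Since $n_k=r_k^6/32$ and $\bbP(R>r)\sim r^{-6}$, the probability of $\Omega_k$ has a positive limit. On $\Omega_k$, the sine in the only term of $e_k$ is at least $1/2$. So $e_k\le0$ everywhere, and
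\[
e_k\le-\frac1{n_k}\cdot r_k^2\cdot\frac1{4\beta_k}\cdot\frac12=-4\beta_k\qquad\text{on }[\beta_k,2\beta_k].
\]
As $\sqrt{n_k}\,\beta_k\to\infty$, \eqref{eq:psi} gives $\hat\psi(\theta)\le2\theta$ on $[\beta_k,1]$ with probability tending to one. Altogether, with probability bounded away from zero, the iterates stay in $\Theta$ and
\[
\hat h(\theta)\le0\ \text{ on }[\beta_k,2\beta_k],\qquad\hat h(\theta)\le3\theta\ \text{ on }[2\beta_k,1].
\]
For $\eta\le1/6$, the update then maps $[\beta_k,1]$ into itself. Every iterate, and in particular $\gage$, is at least $\beta_k$. Since $\theta^*=0$ and $\sqrt{n_k}\,\beta_k\to\infty$, the sequence $\sqrt n(\gage-\theta^*)$ is not tight. \qed

\end{appendices}
\end{document}
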